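\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
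\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}

\title[Bertini theorem over non-local excellent rings]
{Bertini theorem for regularity over non-local excellent rings (the role of residue characteristics)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a regular projective scheme over an excellent ring of finite dimension has a regular hypersurface section, when the ring is not local. We prove that it does if the ring has characteristic $p>0$ or contains $p$ in its Jacobson radical. In characteristic $p$ we also obtain Bertini theorems for reducedness and normality. On the other hand, we construct a smooth projective scheme over a principal ideal domain containing $\bQ$ which has no regular ample divisor, and a similar example whose closed points all have positive residue characteristic. These results determine exactly which sets of residue characteristics guarantee the Bertini theorem.
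\end{abstract}

\maketitle

\section{Introduction}

A regular projective scheme over a field has regular hypersurface sections. For infinite fields this is a form of Bertini's theorem (see \cite{Fle}, \cite{GK}), and for finite fields it is due to Gabber \cite{Gab} and Poonen \cite{Poo}. We consider the following \textit{global Bertini problem}:

\begin{quotation}
Let $R$ be an excellent ring of finite Krull dimension and let $X \subseteq \bP^m_R$ be a regular closed subscheme. Is there a hypersurface, defined over $R$, which cuts out a regular divisor on $X$?
\end{quotation}

Discrete valuation rings were treated by Jannsen--Saito \cite{JS} and Ghosh--Krishna \cite{GK}. For local bases in general, the following is proved in \cite[\S~2]{BMP}.

\begin{theorem}[Bhatt--Ma--Patakfalvi--Schwede--Tucker--Waldron--Witaszek]
Let $R$ be a Noetherian local domain and let $X \subseteq \bP^m_R$ be a regular closed subscheme. Then there is a hypersurface $H$ over $R$ such that $X \cap H$ is regular.
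\end{theorem}

Much less is known over a non-local base. Lyu and Murayama \cite{LM} find regular divisors over excellent $\bQ$-algebras after passing to an open cover of the base, and they arrange their minimal model program so as to do without a global Bertini theorem. Tanaka \cite{Tan} proves Bertini theorems which allow a transcendental base change. The lack of Bertini theorems over non-local bases also limits the recent work of MacBrough \cite{Mac}. Gabber, Liu and Lorenzini \cite{GLL} construct hypersurfaces over any affine base, subject to incidence conditions rather than regularity. For $R=\bZ$, Poonen \cite[\S~5]{Poo} obtains a positive answer assuming the $abc$ conjecture and one further conjecture; see \cite{BSW}, \cite{Wan} for unconditional partial results. The examples of Fakhruddin in \cite[\S~5]{Poo} exclude sections which are smooth over the base, but not regular ones.

We use the following notation. The residue field of a point $z$ of a scheme $Z$ is $\kappa(z)$, and the maximal ideal of $\cO_{Z,z}$ is $\fm_{Z,z}$ or $\fm_z$. A \textit{form} is a homogeneous element of $R[x_0,\ldots,x_m]$, and $I_W$ is the homogeneous ideal of a closed subscheme $W \subseteq \bP^m_R$. Subschemes are locally closed. A Noetherian ring is \textit{J-2} if every finitely generated algebra over it has open regular locus. Excellent rings are J-2.

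In \S~\ref{dimension} and \S~\ref{cones}, we prove avoidance results for constructible sets. In \S~\ref{main}, we deduce the first main theorem.

\begin{mainA}[Global Bertini Theorem]
Let $R$ be a J-2 ring of finite Krull dimension and let $Z_1,\ldots,Z_r$ be regular subschemes of $\bP^m_R$. Assume one of the following conditions:
\begin{enumerate}
\item[$\mathrm{(1)}$] $R$ has positive characteristic;
\item[$\mathrm{(2)}$] the $Z_i$ are closed, and some positive integer lies in all but finitely many maximal ideals of $R$.
\end{enumerate}
Then for every sufficiently large $d$, there is a form $f$ of degree $d$ such that $Z_i \cap V(f)$ is a regular effective Cartier divisor on $Z_i$ for every $i$.
\end{mainA}

No $F$-finiteness is required, and the residue fields may be finite or imperfect. Condition (2) holds for semilocal rings and for rings which are complete or Henselian along $p$, such as $\bZ_p\langle t_1,\ldots,t_n\rangle$. Theorem \ref{containing} is a version in which the hypersurface contains a given subscheme, for instance a finite set of closed points. That version is nontrivial for affine schemes as well.

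The main point is to use the family $\sum_l t_l^pf_l$ instead of a linear system. At points of residue characteristic $p$, a member of this family is singular exactly where it meets the singular locus of the total space. This locus is closed by the J-2 property, and so we need no finiteness assumption on modules of differentials.

In \S~\ref{serre}, we obtain in positive characteristic a global version of the theorem of Flenner and Trivedi on second symbolic powers, and Bertini theorems for Serre's conditions.

In \S~\ref{family} and \S~\ref{rings}, we prove the second main theorem, which gives a negative answer to the problem in general.

\begin{mainB}[Failure of the Global Bertini Theorem]
Let $n \ge 2$. There are an excellent regular domain $R$ and a smooth projective $R$-scheme of relative dimension $n$ on which no ample effective Cartier divisor is regular. One can take $R$ to be either of the following:
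\begin{enumerate}
\item[$\mathrm{(1)}$] a principal ideal domain containing $\bQ$;
\item[$\mathrm{(2)}$] a two-dimensional ring all of whose maximal ideals have residue characteristic in $\Sigma$, where $\Sigma$ is any given infinite set of prime numbers.
\end{enumerate}
\end{mainB}

The two theorems immediately give the following criterion.

\begin{corollary}
Let $\Sigma$ be a subset of $\{0,2,3,5,\ldots\}$. The following are equivalent:
\begin{enumerate}
\item[$\mathrm{(1)}$] The global Bertini problem has a positive answer over every finite-dimensional excellent ring whose maximal ideals have residue characteristic in $\Sigma$.
\item[$\mathrm{(2)}$] $\Sigma$ is finite and $0 \notin \Sigma$.
\end{enumerate}
\end{corollary}

Our results do not decide the problem for the particular ring $\bZ$. They show that a proof over $\bZ$ cannot rest only on excellence and positivity of the residue characteristics.

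\section{A dimension function and sections avoiding a constructible set}
\label{dimension}

In this section and the next, $S=\Spec R_0$ is a Noetherian affine scheme of finite dimension. We put $\dim \varnothing=-\infty$. Constructibility of conditions on the dimension and density of fibers \cite[IV, \S~9.5]{EGA} is used freely.

\begin{definition}
For $y \in S$, let $\delta(y)$ be the least dimension of a non-empty open subset of $\overline{\{y\}}$. For a point $z \in \bP^m_S$ lying over $y$, put
$$
\varepsilon(z):=\delta(y)+\trdeg(\kappa(z)/\kappa(y)).
$$
\end{definition}

\begin{lemma}
\label{finite}
Let $C \subseteq S$ be constructible and assume that $\delta \le e$ on $C$. Then $C_e:=\{y \in C~|~\delta(y)=e\}$ is finite.
\end{lemma}

\begin{proof}
Suppose not, and let $Y$ be minimal among the closed sets containing infinitely many points of $C_e$. Then $Y$ is irreducible, and each of its non-empty open subsets contains infinitely many points of $C_e$. Since $C$ is constructible, it contains the generic point $\eta$ of $Y$. Choose a non-empty open set $U \subseteq Y$ of dimension $\delta(\eta) \le e$. Every $y \in U \setminus \{\eta\}$ satisfies $\delta(y) \le \dim(\overline{\{y\}} \cap U)<e$, a contradiction.
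\end{proof}

\begin{lemma}
\label{chain}
Let $z \in \bP^m_S$ and let $V$ be a non-empty open subscheme of the integral scheme $\overline{\{z\}}$. Then $\dim \cO_{V,z_0} \ge \varepsilon(z)$ for some $z_0 \in V$.
\end{lemma}

\begin{proof}
Let $y$ be the image of $z$. By generic flatness, we may shrink $V$ so that it is faithfully flat over an open subscheme $V' \subseteq \overline{\{y\}}$. Choose $y_0 \in V'$ with $\dim \cO_{V',y_0} \ge \delta(y)$. The fiber $V_{y_0}$ has dimension at least $\trdeg(\kappa(z)/\kappa(y))$ by \cite[IV, 13.1.3]{EGA}. Take a closed point $z_0$ of this fiber on a component of maximal dimension, and apply the dimension formula for flat local maps.
\end{proof}

The next proposition is a variant of \cite[Theorem 2.1]{GLL}, adapted to the function $\delta$. Its proof follows the pattern of the theory of basic elements \cite{EE}.

\begin{proposition}
\label{section}
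Let $B \subseteq \bA^M_S$ be a constructible set such that:
\begin{enumerate}
\item[$\mathrm{(1)}$] $\dim B_y+\delta(y)<M$ for every $y \in S$;
\item[$\mathrm{(2)}$] if $\kappa(y)$ is finite, then some point of $\kappa(y)^M$ lies outside $B_y$.
\end{enumerate}
Then there is a section $a \in R_0^M$ of $\bA^M_S \to S$ which does not meet $B$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: We first set aside the small residue fields. Let $E_i \subseteq \bA^i_S$ be the constructible set of points over which the fiber of $B$, under the projection to the first $i$ coordinates, is dense in $\bA^{M-i}$. Over a point outside $E_{i-1}$, the fiber of $E_i \to \bA^{i-1}_S$ misses the generic point of the line, so it is finite. The finite fibers of all these maps have at most $\Delta$ points, where $\Delta$ depends only on the degrees of finitely many polynomials describing the $E_i$.

A point with finite residue field is closed. The points with $\#\kappa(y)=q$ lie in the closed set defined by all $b^q-b$ with $b \in R_0$, and this set is zero-dimensional. Hence $F:=\{y~|~\#\kappa(y) \le \Delta\}$ is finite. For each $y \in F$, fix $b_y \in \kappa(y)^M$ outside $B_y$.

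\textbf{Step 2}: We choose $a_1,\ldots,a_M$ successively. Let $B^{(i)} \subseteq \bA^{M-i}_S$ be the slice of $B$ at $(a_1,\ldots,a_i)$. We require that $a_i(y)$ be the $i$-th coordinate of $b_y$ for $y \in F$, and that
\begin{equation}
\label{slice}
\dim B^{(i)}_y+\delta(y)<M-i \quad \mbox{for all } y \notin F.
\end{equation}
For $i=0$ this holds by (1). For $i=M$ the requirements say that $a$ does not meet $B$.

Assume that $a_1,\ldots,a_{i-1}$ are chosen. Call $y \notin F$ \textit{critical} if $\dim B^{(i-1)}_y+\delta(y)=M-i$. At the other points, \eqref{slice} holds for any $a_i$. There are finitely many critical points, by Lemma \ref{finite} applied to the constructible sets $\{y \notin F~|~\dim B^{(i-1)}_y=j\}$.

At a critical point $y$, a value $\alpha \in \kappa(y)$ of $a_i$ violates \eqref{slice} only if the corresponding hyperplane contains a component of maximal dimension of the closure of $B^{(i-1)}_y$. Thus finitely many values are forbidden. If $\kappa(y)$ is finite, then $\delta(y)=0$. In this case $B^{(i-1)}_y$ is not dense, while its slice at a forbidden value is dense. So at most $\Delta<\#\kappa(y)$ values are forbidden.

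By the Chinese remainder theorem, some $a^0 \in R_0$ takes the prescribed values on $F$ and allowed values at the critical points with finite residue field. Let $J$ be the intersection of the corresponding maximal ideals; it has finite index in $R_0$. If $\fp$ is one of the remaining critical points, then $J \cap \fp$ has infinite index in $J$. The elements $b \in J$ for which $a^0+b$ is forbidden at $\fp$ form finitely many cosets of $J \cap \fp$. A group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. Hence we can take $a_i=a^0+b$ for a suitable $b \in J$.
\end{proof}

\section{Discussion on families of cones}
\label{cones}

\begin{definition}
A \textit{family of cones} is a constructible set $T \subseteq \bP^m_S \times \bA^n$ whose fiber $T_z \subseteq \bA^n_{\kappa(z)}$ is closed and $\bG_m$-stable for every $z \in \bP^m_S$. It is \textit{small} if:
\begin{enumerate}
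\item[$\mathrm{(a)}$] $\dim T_z+\varepsilon(z)<n$ for every $z$;
\item[$\mathrm{(b)}$] if $\kappa(z)$ is finite, then some point of $\kappa(z)^n$ lies outside $T_z$.
\end{enumerate}
A tuple $g=(g_1,\ldots,g_n)$ of forms of the same degree \textit{avoids} $T$ if $g(z) \notin T_z$ for every $z \in \bP^m_S$. Here $g(z)$ is computed in any standard chart containing $z$.
\end{definition}

For a closed subset $V$ of an affine space over a field, let $\deg V$ be the sum of the degrees of its geometric irreducible components. We use three standard facts.
\begin{enumerate}
\item[$\mathrm{(i)}$] $\deg(V \cap V') \le \deg V \cdot \deg V'$ \cite[Theorem 1]{Hei}.
\item[$\mathrm{(ii)}$] Over $\bF_q$, we have $\#V(\bF_q) \le \deg V \cdot q^{\dim V}$ \cite[Lemma 2.1]{CM}.
\item[$\mathrm{(iii)}$] If $Y$ is a finite subscheme of length $\ell$ of a projective space over a field, then the forms of degree $k$ span a subspace of $H^0(Y,\cO(k))$ of dimension at least $\min(k+1,\ell)$. See the proof of \cite[Lemma 2.1]{Poo}.
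\end{enumerate}

The next lemma is an application of Poonen's closed point sieve \cite{Poo}. It is essential for us that the bound is independent of $q$.

\begin{lemma}
\label{sieve}
Given $m,n,D$, there is an integer $k_0$ with the following property. Let $T$ be a small family of cones over $S=\Spec \bF_q$. Let $T^j$ be the closure of the part of $T$ in the chart $\{x_j \ne 0\} \times \bA^n=\bA^{m+n}$, and assume that $\sum_j \deg T^j \le D$. Then for every $k \ge k_0$, some tuple of forms of degree $k$ avoids $T$.
\end{lemma}

\begin{proof}
By (a), we have $\dim T^j \le n-1$. Let $r \ge 0$ be the least integer with $D\sum_{e>r}q^{-e} \le 1/2$. Let $P$ be the set of closed points of $\bP^m$ of degree at most $r$, let $c$ be the sum of their degrees, and let $I$ be the ideal of $P$. If $q \ge 2D+1$, then $r=c=0$. Hence $r$ and $c$ are bounded in terms of $m$ and $D$.

Assume that $k>c+r$ and put $\lambda:=k+1-c$. By (b) and (iii), there is a tuple $g^0$ of degree $k$ with $g^0(z) \notin T_z$ for all $z \in P$. Choose $g$ uniformly at random in $g^0+(I_k)^{\oplus n}$, and call $z$ \textit{bad} if $g(z) \in T_z$. No point of $P$ is bad.

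\textbf{Case 1}: Closed points $z$ of degree $e$ with $r<e \le \lambda$. By (iii) applied to $P \cup \{z\}$, the value $g(z)$ is uniformly distributed in $\kappa(z)^n$. By (ii), the probability that some point of degree $e$ is bad is at most
$$
q^{-en}\sum_j \#T^j(\bF_{q^e}) \le Dq^{-e}.
$$
The sum over all $e$ in this range is at most $1/2$.

\textbf{Case 2}: Closed points $z$ of degree greater than $\lambda$. By (iii) applied to $P \cup \{z\}$, the image of $I_k$ in $\kappa(z)$ has dimension at least $\lambda$ over $\bF_q$. Fix a chart $j$, let $t_1,\ldots,t_n$ be the coordinates of $\bA^n$, and put
$$
V_0:=T^j, \qquad V_i:=V_{i-1} \cap \{t_i=g_i/x_j^k\}.
$$
Call an irreducible closed subset of $\bA^{m+n}$ \textit{large} if its image in $\bA^m$ contains a closed point of degree greater than $\lambda$.

Fix $g_1,\ldots,g_{i-1}$ and a large component $V$ of $V_{i-1}$, and let $z$ be such a point for $V$. Two choices of $g_i$ for which $V \subseteq V_i$ have the same value at $z$. Thus $V \subseteq V_i$ has probability at most $q^{-\lambda}$. By (i), $V_{i-1}$ has at most $k^n\deg T^j$ components. Therefore, outside an event of probability at most $nDk^nq^{-\lambda}$, no large component of $V_{i-1}$ lies in $V_i$, for any $i$ and $j$. Then the large components of $V_i$ have dimension at most $n-1-i$, by induction on $i$. So $V_n$ has no large component, and no closed point of degree greater than $\lambda$ is bad.

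In total, a bad closed point exists with probability at most $1/2+nDk^n2^{c-k-1}$. This is less than $1$ for $k \ge k_0(m,n,D)$. The set of bad points is constructible, so it is empty if it contains no closed point.
\end{proof}

\begin{proposition}
\label{avoid}
Let $T \subseteq \bP^m_S \times \bA^n$ be a small family of cones. For every sufficiently large $k$, some tuple of forms of degree $k$ over $R_0$ avoids $T$.
\end{proposition}

\begin{proof}
Let $\bA^M_S$ be the space of $n$-tuples of forms of degree $k$. On each standard chart of $\bP^m_S$, the map
$$
\bA^m_S \times_S \bA^M_S \to \bA^m_S \times \bA^n, \qquad (z,g) \mapsto (z,g(z))
$$
is a bundle with fiber $\bA^{M-n}$. Take the inverse images of $T$ under these maps, and let $B \subseteq \bA^M_S$ be the union of their projections. Then $B$ is constructible, and a tuple avoids $T$ if and only if the corresponding section does not meet $B$.

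Let $y \in S$. By (a), the fiber of $T$ over $y$ has dimension less than $n-\delta(y)$. Hence $\dim B_y<M-\delta(y)$.

In each chart, $T$ is a finite union of sets $V(J) \setminus V(J')$. Every component of the closure of its fiber over $y$ is a component of some $V(J)_y$. By (i), the degrees of these closures are bounded independently of $y$. So Lemma \ref{sieve} gives one integer $k_0$ such that, for all $k \ge k_0$ and all $y$ with finite residue field, $B_y$ misses a rational point. Now apply Proposition \ref{section}.
\end{proof}

\section{Global Bertini theorems}
\label{main}

Throughout this section, $R$ is a J-2 ring of finite Krull dimension.

\begin{definition}
Let $Z \subseteq \bP^m_R$ be a subscheme. A form $f$ of degree $d$ is \textit{transversal} to $Z$ at $z \in Z$ if $f/x_j^d \notin \fm_{Z,z}^2$, where $x_j(z) \ne 0$. This includes the case $f(z) \ne 0$.
\end{definition}

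If $Z$ is regular and $f$ is transversal at every closed point of $Z$, then $Z \cap V(f)$ is a regular effective Cartier divisor on $Z$.

Fix a prime number $p$. Put $S:=\Spec R/pR$, and write $Z_p:=Z \cap V(p) \subseteq \bP^m_S$. Let $Z$ be regular and let $\mathbf{f}=(f_1,\ldots,f_n)$ be forms of a common degree $e$. Over the chart $x_j \ne 0$, consider the function
$$
\Phi:=\sum_{l=1}^n t_l^p\,f_l/x_j^e
$$
on the regular scheme $Z \times \bA^n$. A change of chart multiplies $\Phi$ by a unit, so we may define
$$
T(Z,\mathbf{f}):=\{\xi \in Z_p \times \bA^n~|~\Phi \in \fm_{Z \times \bA^n,\xi}^2\}.
$$
The use of $p$-th powers to fix derivatives goes back to \cite{Gab} and \cite{Poo}. Part (2) of the next lemma is the form of this device that we need; it holds in mixed characteristic too.

\begin{lemma}
\label{frobenius}
Put $T:=T(Z,\mathbf{f})$. The following assertions hold:
\begin{enumerate}
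\item[$\mathrm{(1)}$] $T$ is closed in $Z_p \times \bA^n$, is $\bG_m$-stable, and contains the zero section. The set of $z \in Z_p$ with $T_z=\{0\}$ is open in $Z_p$.
\item[$\mathrm{(2)}$] Let $g_1,\ldots,g_n$ be forms of a common degree and let $z \in Z_p$. Then $\sum_l g_l^pf_l$ is transversal to $Z$ at $z$ if and only if $g(z) \notin T_z$.
\item[$\mathrm{(3)}$] Let $\mathbf{f}'$ be a subfamily of $\mathbf{f}$ with $c$ members. If $T(Z,\mathbf{f}')_z=\{0\}$, then $\dim T_z \le n-c$.
\item[$\mathrm{(4)}$] Let $z \in Z_p$. Suppose that, in $\cO_{Z,z}$, at most one $f_l$ is a unit and the others are part of a regular system of parameters. Then $T_z=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a chart and omit the powers of $x_j$.

(1) On a connected component of $Z \times \bA^n$, either $\Phi$ is zero, or the locus where $\Phi \in \fm_\xi^2$ is the singular locus of $V(\Phi)$. So $T$ is closed by the J-2 property. The condition of lying in the square of the maximal ideal is preserved and reflected by smooth morphisms. The action of $\bG_m$ is a smooth morphism and multiplies $\Phi$ by a unit, so $T$ is stable. It contains the zero section since $p \ge 2$. Finally, the projectivization of $T$ has closed image in $Z_p$.

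(2) Let $\xi=(z,g(z))$. Since $p$ and $t_l-g_l$ lie in $\fm_\xi$, we have
$$
t_l^p-g_l^p \in \big(p(t_l-g_l),\,(t_l-g_l)^p\big) \subseteq \fm_\xi^2.
$$
Hence $\Phi \equiv \sum_l g_l^pf_l \pmod{\fm_\xi^2}$. We conclude from $\fm_\xi^2 \cap \cO_{Z,z}=\fm_z^2$.

(3) The intersection of $T$ with the coordinate subspace belonging to $\mathbf{f}'$ is contained in $T(Z,\mathbf{f}')$. Thus the cone $T_z$ meets a linear subspace of dimension $c$ only at the origin.

(4) Let $\xi \in T_z$. If $f_l$ is a unit, then $\Phi \in \fm_\xi$ gives $t_l \in \fm_\xi$, and so $t_l^pf_l \in \fm_\xi^2$. In any case, the sum of the terms of $\Phi$ with $f_l \in \fm_z$ lies in $\fm_\xi^2$. These $f_l$ are linearly independent in $\fm_\xi/\fm_\xi^2$, because $Z \times \bA^n \to Z$ is smooth. Hence all $t_l$ vanish at $\xi$.
\end{proof}

The dimension condition in the next definition is the usual one for Bertini theorems with a base locus \cite{KA}.

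\begin{definition}
Let $Z_1,\ldots,Z_r \subseteq \bP^m_R$ be regular subschemes. A closed subscheme $W \subseteq \bP^m_R$ is \textit{admissible} if no point of $W$ lies on two of the $Z_i$, each $W \cap Z_i$ is regular, and
$$
2\dim \cO_{W \cap Z_i,z}<\dim \cO_{Z_i,z} \quad \mbox{for all } z \in W \cap Z_i.
$$
In particular, $W$ is admissible if it meets no $Z_i$.
\end{definition}

\begin{theorem}
\label{atp}
Let $Z_1,\ldots,Z_r \subseteq \bP^m_R$ be regular subschemes, let $W$ be admissible, and let $N$ be a positive integer. For every sufficiently large $d$, there is a form $f \in (I_W)_d$ which is transversal to each $Z_i$ at every point of $Z_i \cap V(N)$.
\end{theorem}

\begin{proof}
In the first three steps, we treat the case $N=p$.

\textbf{Step 1}: Let $Z$ be one of the $Z_i$ and let $z \in Z_p$. We find a family $\mathbf{f}_z$ of more than $\varepsilon(z)$ forms in $I_W$, of a common degree, with $T(Z,\mathbf{f}_z)_z=\{0\}$.

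Suppose that $z \notin W$. By Lemma \ref{chain}, $z$ has a specialization $z_0 \in Z \setminus W$ with $\dim \cO_{Z,z_0} \ge \varepsilon(z)$. Choose a form $h \in I_W$ with $h(z_0) \ne 0$. Take the family consisting of $h$ and its products with forms giving a regular system of parameters of $\cO_{Z,z_0}$.

Suppose that $z \in W$. By Lemma \ref{chain}, $z$ has a specialization $z_0 \in W \cap Z$ with $\dim \cO_{W \cap Z,z_0} \ge \varepsilon(z)$. By admissibility, the ideal of $W \cap Z$ in $\cO_{Z,z_0}$ is generated by part of a regular system of parameters, with more than $\varepsilon(z)$ members. We can choose these members among the forms in $I_W$, and we take them as our family.

In both cases, equalize the degrees using a coordinate which does not vanish at $z_0$. By Lemma \ref{frobenius} (4) and (1), the fiber of $T(Z,\mathbf{f}_z)$ is $\{0\}$ on a neighborhood of $z_0$ in $Z_p$. This neighborhood contains $z$.

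\textbf{Step 2}: We construct a small family of cones. For $z$ as above, choose a coordinate $x_{j(z)}$ and an open neighborhood $U_z \subseteq Z_p$ of $z$ on which $x_{j(z)}$ does not vanish and $T(Z,\mathbf{f}_z)$ is the zero section. The function $\varepsilon$ takes finitely many values. For each $i$ and each value $\nu$, the Noetherian space $\{z \in (Z_i)_p~|~\varepsilon(z)=\nu\}$ is covered by the sets $U_z$ attached to finitely many of its points.

Let $e$ be any sufficiently large integer, say $e \ge e_0$. Multiply each of the finitely many selected families $\mathbf{f}_z$ by a power of $x_{j(z)}$ so that it has degree $e$. This does not change $T(Z,\mathbf{f}_z)$ over $U_z$. Let $\mathbf{f}=(f_1,\ldots,f_n)$ consist of all these families, together with forms in $(I_W)_e$ whose common zero set is $W$. Put
$$
T:=\bigcup_{i=1}^r T(Z_i,\mathbf{f}) \subseteq \bP^m_S \times \bA^n.
$$
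By Lemma \ref{frobenius} (1) and (3), this is a family of cones satisfying (a).

We check (b). If $z \notin W$, then some $f_l$ does not vanish at $z$, and the $l$-th unit vector lies outside $T_z$. If $z \in W$ and $T_z \ne \varnothing$, then $z$ lies on exactly one $Z_i$. So $T_z$ meets a non-zero coordinate subspace only at the origin, and again it misses a unit vector.

\textbf{Step 3}: By Proposition \ref{avoid}, for every large $k$ there is a tuple of forms of degree $k$ over $R/pR$ which avoids $T$. Lift it to a tuple $g$ over $R$. By Lemma \ref{frobenius} (2), the form $\sum_l g_l^pf_l \in (I_W)_{e+pk}$ is transversal to each $Z_i$ along $(Z_i)_p$. Taking $e=e_0,\ldots,e_0+p-1$, we obtain all large degrees.

\textbf{Step 4}: Now let $N$ be arbitrary. For each prime $p \mid N$, choose $f^{(p)} \in (I_W)_d$ as above. Choose an integer $c_p$ which is $1$ modulo $p^2$ and is divisible by the squares of the other primes dividing $N$. Then $f:=\sum_p c_pf^{(p)}$ is congruent to $f^{(p)}$ modulo $p^2$. Since $p^2 \in \fm_z^2$ at points of residue characteristic $p$, this $f$ has the required property.
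\end{proof}

The following is an immediate consequence.

\begin{theorem}
\label{containing}
Let $Z_1,\ldots,Z_r \subseteq \bP^m_R$ be regular subschemes and let $W$ be admissible. Assume that some positive integer vanishes at every closed point of every $Z_i$. Then for every sufficiently large $d$, there is $f \in (I_W)_d$ such that each $Z_i \cap V(f)$ is a regular effective Cartier divisor on $Z_i$.
\end{theorem}

\begin{proof}[Proof of Main Theorem A]
Under condition (1), apply Theorem \ref{containing} with $W=\varnothing$.

Under condition (2), choose $N>0$ lying in all maximal ideals except $\fm_1,\ldots,\fm_s$. After replacing $N$ by a multiple, we may assume that each $R/\fm_a$ has characteristic zero. For large $d$, let $f_0$ be given by Theorem \ref{atp} with $W=\varnothing$.

Divide the reduced fiber of each $Z_i$ over $\fm_a$ into finitely many smooth subschemes. The classical Bertini theorem gives a form $\overline{f}_a$ of degree $d$ over $R/\fm_a$ which is everywhere transversal to all of them. Their local rings are quotients of those of $Z_i$. Hence every lift of $\overline{f}_a$ is transversal to $Z_i$ at all points over $\fm_a$.

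The ideals $N^2R,\fm_1,\ldots,\fm_s$ are pairwise comaximal. So there is a form $f$ which is congruent to $f_0$ modulo $N^2$ and lifts each $\overline{f}_a$. Since $Z_i$ is proper over $R$, its closed points lie over maximal ideals. Therefore $f$ is transversal to $Z_i$ at every closed point.
\end{proof}

\begin{remark}
Let $X \subseteq \bP^m_R$ be regular and let $E$ be a simple normal crossing divisor on $X$. Under either condition of Main Theorem A, we may take for the $Z_i$ the scheme $X$ and all intersections of components of $E$. Then $E+(X \cap V(f))$ is again a simple normal crossing divisor.
\end{remark}

\section{Second symbolic powers and Serre's conditions}
\label{serre}

In this section, $R$ is a J-2 ring of finite Krull dimension and positive characteristic.

\begin{corollary}
\label{symbolic}
Let $X \subseteq \bP^m_R$ be any subscheme, let $Q \subseteq X$ be a finite set, and let $W \subseteq \bP^m_R$ be a closed subscheme disjoint from $X$. For every sufficiently large $d$, some $f \in (I_W)_d$ is transversal to $X$ at every point and vanishes at no point of $Q$.

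In particular, every ideal $I \subseteq R$ contains an element $f$ such that $f \notin \fp^{(2)}$ for all primes $\fp \nsupseteq I$.
\end{corollary}

\begin{proof}
By the J-2 property and Noetherian induction, the set $X$ is a finite union of regular subschemes of $X$. Add to these, for each $z \in Q$, a regular integral subscheme with generic point $z$. Apply Theorem \ref{atp} with $N$ equal to the characteristic of $R$. Transversality to a subscheme of $X$ at a point implies transversality to $X$ there. Transversality at the generic point of an integral subscheme means that $f$ does not vanish there. For the last assertion, take $m=0$, $W=V(I)$ and $X=\Spec R \setminus V(I)$.
\end{proof}

For local rings of any characteristic, the last assertion is the theorem of Flenner \cite{Fle} and Trivedi \cite{Tri}. We pass from it to Serre's conditions by the argument used for local rings in \cite{Fle} and by Ochiai--Shimomoto \cite{OS}.

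\begin{corollary}
Let $X \subseteq \bP^m_R$ be a subscheme satisfying $(R_a)$, or $(S_b)$, or both. Then the form $f$ in Corollary \ref{symbolic} can be chosen so that $X \cap V(f)$ is an effective Cartier divisor satisfying the same conditions. In particular, it can be chosen reduced if $X$ is reduced, and normal if $X$ is normal.
\end{corollary}

\begin{proof}
Add to $Q$ the associated points of $X$ and the generic points of its singular locus. If $X$ satisfies $(S_b)$, add also
$$
Q':=\{z \in X~|~\depth \cO_{X,z}=b<\dim \cO_{X,z}\}.
$$
We check that $Q'$ is finite. The locus $C_j$ where $\dim-\depth \ge j$ is closed by \cite[IV, 6.11.8]{EGA} and the J-2 property. For $j \ge 1$, the condition $(S_b)$ gives $\dim \cO_{X,z} \ge b+j$ on $C_j$. So a point of $Q'$ with $\dim \cO_{X,z}=b+j$ is a generic point of $C_j$, and $j \le \dim X$.

Now $f$ is locally a non-zero divisor. Let $z \in X \cap V(f)$. If $X$ satisfies $(R_a)$ and $\dim \cO_{X,z} \le a+1$, then $\cO_{X,z}$ is regular, since otherwise $z$ would be a generic point of the singular locus. Its quotient by $f$ is regular by transversality. If $X$ satisfies $(S_b)$, then $\cO_{X,z}$ is Cohen--Macaulay or has depth at least $b+1$. Its quotient by $f$ is then Cohen--Macaulay or has depth at least $b$.
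\end{proof}

\section{A smooth family without regular ample divisors}
\label{family}

In this section, we construct the scheme in Main Theorem B and state what is needed from the base ring. The first lemma is a special case of a theorem of Viehweg and Zuo \cite{VZ}. We include a short proof.

\begin{lemma}
\label{hodge}
Let $K$ be a field of characteristic zero, and let $V$ be a smooth projective geometrically integral $K$-scheme of dimension $n$ with $H^0(V,\Omega^n_V) \ne 0$. Let $\cD \to \bG_{m,K}$ be smooth and projective of relative dimension $n-1$. Then no $K$-morphism $\cD \to V$ is dominant.
\end{lemma}

\begin{proof}
We may assume that $K=\bC$ and that $\cD$ is connected. Suppose that $\cD \to V$ is dominant. Choose a smooth projective compactification $\overline{\cD}$ with normal crossing boundary, on which the maps to $V$ and to $\bP^1$ are defined. Pulling back from $V$, we get a non-zero holomorphic $n$-form $\omega$ on $\overline{\cD}$.

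The fiber $E$ of $\overline{\cD}$ over $0$ has dimension $n-1$, so $F^nH^n(E,\bC)=0$ for the Hodge filtration \cite[III, 8.2.4]{Del}. Hence the class of $\omega$ vanishes on $E$. By properness, it vanishes on the inverse image of a small disc around $0$. By Ehresmann's theorem, the inclusion of the inverse image of the punctured disc into $\cD$ is a homotopy equivalence. Thus $\omega$ has class zero in $H^n(\cD,\bC)$. But global logarithmic $n$-forms inject into $H^n(\cD,\bC)$ by \cite[II, 3.2.13]{Del}, a contradiction.
\end{proof}

\begin{discussion}
Fix $n \ge 2$, and let $Y \subseteq \bP^{n+1}$ be the hypersurface
$$
w_0^{n+2}-w_1^{n+2}+x_1^{n+1}x_2+\cdots+x_{n-1}^{n+1}x_n+x_n^{n+1}x_1=0.
$$
It is smooth over $\bQ$. Indeed, at a singular point we have $w_0=w_1=0$, and the monomials $\mu_j=x_j^{n+1}x_{j+1}$ satisfy $(n+1)\mu_j+\mu_{j-1}=0$ for $j \in \bZ/n\bZ$. So all $\mu_j$ vanish, and then the derivative in $x_j$ gives $x_{j-1}=0$.

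The canonical bundle of $Y_{\bQ}$ is trivial. Moreover, $Y$ contains the $n$ lines
$$
\ell_j:=\{w_0=w_1,~x_l=0 \mbox{ for } l \ne j\}.
$$
They pass through $o:=(1:1:0:\cdots:0)$ and span the tangent space of $Y_{\bQ}$ at $o$.

Choose a positive multiple $N$ of $n!$ such that $Y$ is smooth over $\bZ[1/N]$. Let $A_{-1}$ be $\bQ$ or $\bZ[1/N]$, and put $A_0:=A_{-1}[s]$. Let $\sigma_j \in \ell_j(A_0)$ be the point with $w_0=w_1=1$ and $x_j=s-j$. These $n$ sections are pairwise disjoint. We define
$$
X:=\mbox{the blow-up of } Y_{A_0} \mbox{ along } \sigma_1,\ldots,\sigma_n.
$$
Then $X$ is smooth and projective over $A_0$. Its generic fiber is geometrically integral of dimension $n$ and has a non-zero global $n$-form.
\end{discussion}

\begin{definition}
A \textit{tower} is a sequence $A_{-1} \subseteq A_0 \subseteq A_1 \subseteq \cdots$ of flat extensions of Noetherian unique factorization domains, starting with the above two rings, such that
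$$
A_i \otimes_{A_{i-1}}K_{i-1} \simeq K_{i-1}[u] \quad \mbox{or} \quad K_{i-1}[u^{\pm 1}]
$$
for all $i \ge 0$. Here $K_i$ is the field of fractions of $A_i$. For $i \ge 0$, a prime element $\pi$ of $A_i$ is \textit{new} in $A_i$ if $\pi A_i \cap A_{i-1}=0$. We put $A_\infty:=\bigcup_i A_i$.
\end{definition}

\begin{proposition}
\label{obstruction}
Given a tower, let $R$ be a localization of $A_\infty$ which is a regular Noetherian domain. Assume the following condition:
\begin{enumerate}
\item[$(*)$] For every $i \ge 0$ and every prime element $\pi$ which is new in $A_i$, there is $\fQ \in \Spec R$ such that $\pi \in \fQ^2R_{\fQ}$ and $A_i/\pi A_i$ is regular at $\fQ \cap A_i$.
\end{enumerate}
Then no ample effective Cartier divisor on $X_R$ is regular.
\end{proposition}

\begin{proof}
Suppose that $D$ is such a divisor, and let $K$ be the field of fractions of $R$. Since $D_K$ is ample and $n \ge 2$, it is connected, and hence integral. Replace $D$ by its connected component containing $D_K$. From now on, we use only that $D$ is regular, that it is the closure of $D_K$, and that $D_K$ is ample.

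Let $i \ge 0$ be the least index such that $D_K$ comes from a divisor $D_i \subseteq X_{K_i}$. Let $\cD$ be the closure of $D_i$ in $X_{A_i}$. Since $R$ is flat over $A_i$, the sheaf $\cO_{\cD} \otimes_{A_i}R$ injects into $\cO_{D_i} \otimes_{K_i}K$. Therefore $D=\cD \times_{A_i}R$.

\textbf{Step 1}: We show that $\cD \to \Spec A_i$ is smooth over the point $\pi A_i$, for every $\pi$ which is new in $A_i$. It is flat over this point, and the residue field has characteristic zero. So it suffices to show that the fiber is regular.

Suppose that $x$ is a singular point of the fiber. Take $\fQ$ as in $(*)$ and put $\fq:=\fQ \cap A_i$. By properness, $x$ has a specialization $x'$ lying over $\fq$. The local ring $\cO$ of $X_{A_i}$ at $x'$ and its quotient $\cO/\pi\cO$ are both regular. Let $h \in \cO$ be an equation of $\cD$. The ring $\cO/(\pi,h)$ is not regular, because its localization at $x$ is not. Hence
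$$
h \in \fm_{x'}^2+\pi\cO.
$$
Choose a point $x'' \in X_R$ lying over both $x'$ and $\fQ$. Since $\pi \in \fQ^2R_{\fQ}$, we get $h \in \fm_{x''}^2$. Thus $D$ is singular at $x''$, a contradiction.

\textbf{Step 2}: We show that $i=0$. Let $G:=\Spec K_{i-1}[u^{\pm 1}]$, an open subscheme of $\Spec(A_i \otimes_{A_{i-1}} K_{i-1})$. Its closed points correspond to prime elements which are new in $A_i$. By Step 1, the integral scheme $\cD_G$ is smooth and projective over $G$.

If $i \ge 1$, then $X_G=X_{K_{i-1}} \times G$. By Lemma \ref{hodge}, the closure $V'$ of the image of $\cD_G$ in $X_{K_{i-1}}$ is a proper integral subscheme. Comparing dimensions, we get $\cD_G=V' \times G$. So $D_K$ is defined over $K_{i-1}$, contrary to the choice of $i$.

\textbf{Step 3}: We now have $i=0$ and $K_0=\bQ(s)$. By Lemma \ref{hodge}, the closure $V'$ of the image of $\cD_G$ in $Y_{\bQ}$ is a proper integral subscheme. The ample divisor $D_0$ is not exceptional, so it is the strict transform of $V'_{K_0}$. It meets every exceptional divisor, so $V'_{K_0}$ contains every $\sigma_j$. This means that $V'$ contains the generic point of every $\ell_j$.

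Hence the tangent space of $V'$ at $o$ has dimension $n$, and $V'$ is singular at $o$. But $X_{K_0} \to Y_{K_0}$ is an isomorphism near $o$, because $s-j \ne 0$ in $K_0$. So $D_0$ is singular, and hence so is $D_K$. This contradiction completes the proof.
\end{proof}

\section{Construction of the base rings}
\label{rings}

It remains to construct excellent rings satisfying $(*)$. For a Noetherian unique factorization domain $A$, we use three kinds of extensions $A \subseteq A'$:
\begin{enumerate}
\item[\textbf{(P)}] $A'=A[t]$.
\item[\textbf{(C)}] $A'=A[t,(a+bt)^{-1}]$, where $a,b \in A$ are non-zero and have no common prime factor.
\item[\textbf{(S)}] $A'=A[u,v^{\pm 1}]/(u^2v-\varpi)$, where $\varpi$ is a prime element of $A$.
\end{enumerate}
Extensions of type \textbf{(C)} are a classical way of producing Dedekind domains; compare \cite{Cla}.

\begin{lemma}
\label{steps}
Any sequence of such extensions starting from $A_0$ is a tower. A prime element of $A$ stays prime in $A'$, except for the associates of $\varpi$ in \textbf{\upshape(S)}, in which case $u$ is prime. Every other prime element of $A'$ is new, up to units. Elements without a common prime factor in $A$ have none in $A'$.

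If \textbf{\upshape(S)} is applied only to prime elements which were new at some stage, then $A_\infty$ is a unique factorization domain.
\end{lemma}

\begin{proof}
For \textbf{(P)} and \textbf{(C)}, it is clear that $A'$ is a flat extension which is factorial and has the required generic fiber, and that prime elements stay prime.

In \textbf{(S)}, the ring $A'$ is free over $A[v^{\pm 1}]$. So it is flat over $A$ and embeds into
$$
A'[1/\varpi]=A'[1/u]=A[1/\varpi][u^{\pm 1}].
$$
Since $A'/uA'=(A/\varpi A)[v^{\pm 1}]$, the element $u$ is prime. Thus $A'$ is factorial by Nagata's criterion \cite[Theorem 20.2]{Mat}. If a prime element $\pi$ of $A$ is not associate to $\varpi$, the same embedding over $A/\pi A$ shows that $A'/\pi A'$ is a domain.

By going-down, a height-one prime of $A'$ contracts to zero or to a height-one prime of $A$. This gives the assertions on new prime elements and on common factors.

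The element $u$ is not new, as $uA' \cap A=\varpi A$. Under the last hypothesis, every prime element of $A_i$ therefore becomes, up to a unit, the first or second power of an element which is prime in all later rings. Such an element is prime in $A_\infty$. So every non-zero element of $A_\infty$ is a unit times a product of prime elements.
\end{proof}

\begin{proof}[Proof of Main Theorem B (1)]
Take $A_{-1}=\bQ$. Each ring $A_i$ of the tower to be constructed gives rise to the following tasks:
\begin{enumerate}
\item[$\bullet$] apply \textbf{(S)} to each prime element which is new in $A_i$, taken up to units;
\item[$\bullet$] apply \textbf{(C)} to each pair of non-zero elements of $A_i$ without a common prime factor.
\end{enumerate}
By Lemma \ref{steps}, a task can be performed at any later stage. All rings are countable. So, by a diagonal enumeration, there is a tower in which every task is performed exactly once.

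Put $R:=A_\infty$. This is a unique factorization domain in which any two non-zero elements without a common prime factor generate the unit ideal. Hence it is a principal ideal domain. It contains $\bQ$, so it is excellent \cite[IV, 7.8.3]{EGA}. If $\pi$ is new in $A_i$, then $\pi=u^2v$ with $u$ prime in $R$, and $uR \cap A_i=\pi A_i$. Thus $(*)$ holds with $\fQ=uR$, and Proposition \ref{obstruction} applies.
\end{proof}

\begin{proof}[Proof of Main Theorem B (2)]
Take $A_{-1}=\bZ[1/N]$. We construct a tower in which each ring has finitely many \textit{marked} prime ideals, with distinct residue characteristics belonging to $\Sigma$. No prime of $A_0$ is marked. The marked primes will give the maximal ideals of $R$.

For a local ring $(B,\mathfrak{n})$, write $B(t):=B[t]_{\mathfrak{n}B[t]}$. We use \textbf{(C)} only if no marked prime contains both $a$ and $b$, and \textbf{(S)} only if no marked prime contains $\varpi$. Then the fiber of $\Spec A'$ over a marked prime $\fm \subseteq A$ is a non-empty open subset of a line. We transfer the mark to its generic point, where the local ring is isomorphic to $A_{\fm}(t)$.

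\textbf{Step 1}: We describe an operation, called \textit{marking $\pi$}, which creates one more marked prime. Let $A$ be the current ring. Let $\pi$ be new in some $A_i \subseteq A$ and still prime in $A$. Let $C \subseteq A$ be a finite set.

The rings $A_i/\pi A_i \subseteq A/\pi A$ are finitely generated domains over $\bZ$ of characteristic zero. So there is a non-empty open set $U \subseteq \Spec A/\pi A$ with the following properties: it is smooth over $\bZ$; it maps into the regular locus of $A_i/\pi A_i$; and the elements of $C \setminus \pi A$ are invertible on it. The image of $U$ in $\Spec \bZ$ is open. Since $\Sigma$ is infinite, we can choose $p \in \Sigma$ in this image which has not been used before. Let $\fq \subseteq A$ be a generic point of the fiber of $U$ over $p$. Then $\fq$ has height two and $\fq A_{\fq}=(p,\pi)A_{\fq}$.

The element $\varpi:=\pi+p^2t$ is prime and new in $A[t]$. It lies in no marked prime of $A[t]$, because $p$ lies in no marked prime of $A$. Applying \textbf{(P)} and then \textbf{(S)}, we obtain
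$$
A':=A[t,u,v^{\pm 1}]/(u^2v-\pi-p^2t).
$$
We mark the prime $\fm':=\fq A'+uA'$, whose quotient ring is $(A/\fq)[t,v^{\pm 1}]$. We have
\begin{equation}
\label{square}
\pi=u^2v-p^2t \in (\fm')^2.
\end{equation}
Thus the maximal ideal of $A'_{\fm'}$ is generated by $p$ and $u$. By flatness its height is at least two, so $A'_{\fm'}$ is regular of dimension two.

\textbf{Step 2}: We construct $R$. The tasks attached to $A_i$ are now the following:
\begin{enumerate}
\item[$\bullet$] mark each prime element which is new in $A_i$, taken up to units, except for the auxiliary elements $\varpi$ of Step 1;
\item[$\bullet$] for each pair of non-zero elements of $A_i$ without a common prime factor, apply \textbf{(C)} if no marked prime contains both at that time.
\end{enumerate}
Perform all tasks in a diagonal order. Using enumerations of the rings $A_i$, choose the finite sets $C$ in the successive markings so that they increase and exhaust $A_\infty$.

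By Lemma \ref{steps}, $A_\infty$ is factorial. Up to units, its prime elements are the prime numbers not dividing $N$, the elements $\pi$ which were marked, and the elements $u$ of Step 1. Let $R$ be obtained from $A_\infty$ by inverting the prime numbers which were never used. Each mark defines a prime ideal $\fM$ of $R$, which we also call marked. Every prime element of $R$ lies in a marked prime.

Condition $(*)$ holds. For a marked element $\pi$, use its own marked prime, \eqref{square} and the choice of $U$. For an auxiliary element $\varpi=u^2v$, use $\fQ=uR$.

\textbf{Step 3}: We show that $R$ is regular of dimension two, and that its maximal ideals are the marked primes.

A non-zero element $a \in A_\infty$ belongs to $C$ from some stage on. After that stage, it lies in a newly marked prime only if it is divisible by the element $\pi$ being marked. Since $a$ has finitely many prime factors, it lies in finitely many marked primes.

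Let $I \subseteq R$ be an ideal contained in no marked prime. Choose a non-zero $a \in I$. By prime avoidance, there is a non-zero $b \in I$ outside all marked primes containing $a$. Then $a$ and $b$ have no common prime factor in $R$. After multiplying them by units of $R$, we may assume that they lie in some $A_i$ and have no common prime factor there. So \textbf{(C)} was applied to this pair, and $I=R$. The marked primes have distinct positive residue characteristics, so they are pairwise incomparable. Hence they are exactly the maximal ideals of $R$.

For a maximal ideal $\fM$, we have
$$
R_{\fM}=\bigcup_k B_k, \qquad B_{k+1} \simeq B_k(t),
$$
where $B_0$ is a two-dimensional regular local ring essentially of finite type over $\bZ$. By \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}, $R_{\fM}$ is Noetherian and flat over $B_0$, and its maximal ideal is generated by that of $B_0$. So it is regular of dimension two. Every non-zero element of $R$ lies in finitely many maximal ideals. Therefore $R$ is Noetherian by \cite[Appendix A1, (E1.1)]{Nag}.

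\textbf{Step 4}: We show that $R$ is excellent. It is universally catenary, being regular.

Let $R'$ be a domain which is finite over $R$. If $R \to R'$ is injective, then it is generically \'etale. Otherwise $R'$ is semilocal of dimension at most one, and its generic point is open. In both cases $\Spec R'$ has a non-empty regular open subset. So $R$ is J-2 by \cite[IV, 6.12.4]{EGA}.

It remains to check that the formal fibers of each $R_{\fM}$ are geometrically regular \cite[Theorem 32.4]{Mat}. The generic formal fiber is a regular ring over a field of characteristic zero. The other formal fibers are Artinian, so it suffices to show that they are geometrically reduced. By \cite[IV, 7.6.4]{EGA}, this holds if, for every prime $\fP \subseteq R_{\fM}$ and every finite extension $L$ of $\kappa(\fP)$, the normalization of $R_{\fM}/\fP$ in $L$ is finite.

Choose $k$ so large that $\fP$ is generated by $\fP_k:=\fP \cap B_k$ and that $L=L_k \otimes_{\kappa(\fP_k)}\kappa(\fP)$ for a finite extension $L_k$ of $\kappa(\fP_k)$. The normalization $B'$ of $B_k/\fP_k$ in $L_k$ is finite, because $B_k$ is excellent. The ring $B' \otimes_{B_k}R_{\fM}$ is a localization of a polynomial ring over $B'$, so it is a normal domain. It is finite over $R_{\fM}/\fP$ and has field of fractions $L$. Hence it is the required normalization.

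Thus $R$ is an excellent regular domain of dimension two, and its maximal ideals have residue characteristic in $\Sigma$. By Proposition \ref{obstruction}, no ample effective Cartier divisor on $X_R$ is regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree values of polynomial discriminants II}, Forum Math. Pi \textbf{13} (2025).

\bibitem{BMP} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023), 69--227.

\bibitem{CM} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. \textbf{12} (2006), 155--185.

\bibitem{Cla} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

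\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57; \textbf{44} (1974), 5--77.

\bibitem{EE} D. Eisenbud and E. G. Evans, \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra \textbf{27} (1973), 278--305.

\bibitem{Fle} H. Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. \textbf{229} (1977), 97--111.

\bibitem{Gab} O. Gabber, \emph{On space filling curves and Albanese varieties}, Geom. Funct. Anal. \textbf{11} (2001), 1192--1200.

\bibitem{GLL} O. Gabber, Q. Liu and D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. \textbf{164} (2015), 1187--1270.

\bibitem{GK} M. Ghosh and A. Krishna, \emph{Bertini theorems revisited}, arXiv:1912.09076.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES (1961--1967).

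\bibitem{Hei} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{JS} U. Jannsen and S. Saito, \emph{Bertini theorems and Lefschetz pencils over discrete valuation rings, with applications to higher class field theory}, J. Algebraic Geom. \textbf{21} (2012), 683--705.

\bibitem{KA} S. Kleiman and A. Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem{LM} S. Lyu and T. Murayama, \emph{The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero}, arXiv:2209.08732.

\bibitem{Mac} E. MacBrough, \emph{Normal Macaulayfication}, arXiv:2611.35647.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Nag} M. Nagata, \emph{Local rings}, Interscience, 1962.

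\bibitem{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{OS} T. Ochiai and K. Shimomoto, \emph{Bertini theorem for normality on local rings in mixed characteristic (applications to characteristic ideals)}, Nagoya Math. J. \textbf{218} (2015), 125--173.

\bibitem{Poo} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.

\bibitem{Tan} H. Tanaka, \emph{Bertini theorems admitting base changes}, arXiv:2208.00254.

\bibitem{Tri} V. Trivedi, \emph{A local Bertini theorem in mixed characteristic}, Comm. Algebra \textbf{22} (1994), 823--827; erratum, ibid. \textbf{25} (1997).

\bibitem{VZ} E. Viehweg and K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\bibitem{Wan} X. Wang, \emph{On the Bertini regularity theorem for arithmetic varieties}, J. \'Ec. polytech. Math. \textbf{9} (2022), 601--670.

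\end{thebibliography}

\end{document}
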